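\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title[Smoothed counts for systems of quadratic forms]{The sharp error term in smoothed counts\\ for systems of quadratic forms}
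\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the smoothly weighted number of integer zeros of size $T$ of $R\geq2$ quadratic forms in $n\geq4R+1$ variables which define a smooth complete intersection. Kim and Yeon proved the Hardy--Littlewood formula with error $O(T^{n-2R-\delta})$ for a small $\delta>0$. We show that one may take
\[
\delta=\frac{n-4}{R+1}
\]
when $n\geq4R(R+1)^2$, and that for every even $n\geq8R+12$ there is a system whose error term has exactly this order. Thus the square-root error term, which holds for a single form, is false for systems. For all $n\geq4R+1$ we obtain every $\delta<\min\{\frac{n-4R}{2},\frac{n-2R-2}{R+1}\}$, and for diagonal systems every $\delta<\min\{\frac{n-4R}{2},\frac{n-4}{R+1}\}$.
\end{abstract}

\maketitle

\section{Introduction}
In this paper, we ask how accurately the Hardy--Littlewood formula counts the integer zeros of a system of quadratic forms. Let $Q_1,\ldots,Q_R\in\Z[x_1,\ldots,x_n]$ be quadratic forms. We always suppose that $R\geq2$, that $n\geq4R+1$, and that
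\begin{equation}\label{eq:smooth}
\operatorname{rank}\bigl(\nabla Q_1(x),\ldots,\nabla Q_R(x)\bigr)=R
\end{equation}
at every nonzero common zero $x\in\C^n$. For $\omega\in C_c^\infty(\R^n)$ put
\[
N_\omega(T):=\sum_{\substack{x\in\Z^n\\Q_1(x)=\cdots=Q_R(x)=0}}\omega\Big(\frac xT\Big),\qquad
E_\omega(T):=N_\omega(T)-\mathfrak S\mathfrak J_\omega T^{n-2R},
\]
where $\mathfrak S$ and $\mathfrak J_\omega$ are the singular series and integral, defined in \eqref{eq:SJ}.

Kim and Yeon \cite[Theorem 1.4]{KY} proved that $E_\omega(T)\ll T^{n-2R-\delta}$ for some $\delta>0$. The saving in their proof is less than $1/(2R+3)$, however large $n$ is. For a single form the error is $O(T^{n/2+\eps})$, and it is natural to hope for the same bound for systems. Our first two theorems show that the true exponent is a different one.

\begin{thm}\label{thm:upper}
If $n\geq4R(R+1)^2$, then
\[
E_\omega(T)\ll T^{\,n-2R-\frac{n-4}{R+1}}.
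\]
\end{thm}

\begin{thm}\label{thm:lower}
Let $n\geq8R+12$ be even. There are forms $Q_1,\ldots,Q_R$ satisfying \eqref{eq:smooth} and a nonnegative weight $\omega$ such that, for all sufficiently large $T$,
\[
E_\omega(T)\asymp T^{\,n-2R-\frac{n-4}{R+1}}.
\]
\end{thm}

This exponent exceeds $n/2$ precisely when $n>4R+8$. For two quadrics it equals $(2n-8)/3$. The next theorem covers the whole range of \cite{KY}.

\begin{thm}\label{thm:all}
For every $n\geq4R+1$ and $\eps>0$, one has
\[
E_\omega(T)\ll T^{\frac n2+\eps}+T^{\,n-2R-\frac{n-2R-2}{R+1}+\eps}.
\]
If the forms are diagonal, then $n-2R-2$ may be replaced by $n-4$.
\end{thm}

The second exponent exceeds that of Theorem~\ref{thm:lower} by less than $2$. These results suggest the following statement.

\begin{conj}\label{conj}
For every $n\geq4R+1$, one has $E_\omega(T)\ll T^{\frac n2+\eps}+T^{n-2R-\frac{n-4}{R+1}+\eps}$.
\end{conj}

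Our theorems prove Conjecture~\ref{conj} for $n\leq4R+4$, for $n\geq4R(R+1)^2$, and for all diagonal systems. We do not prove it in the remaining cases, and we prove no lower bound for odd $n$.

\bigskip

We now recall earlier work on the error term. For $R=1$, the bound $O(T^{n/2+\eps})$ is due to Heath-Brown \cite{HB}. Getz \cite{G} found a secondary term of order $T^{n/2}$ for even $n$, and Tran \cite{Tr} treated odd $n$. Setting $R=1$ in the exponent of Theorem~\ref{thm:lower} gives $n/2$, so that theorem may be viewed as an analogue of Getz's term.

For $R=2$, Munshi \cite{M} obtained any $\delta<1/32$ for $n\geq11$. Li, Rydin Myerson and Vishe \cite{LRV} obtained any $\delta<1/6$ for even $n\geq10$, and any $\delta<1/15$ for odd $n\geq11$. Theorem~\ref{thm:all} gives any $\delta<(n-8)/2$ for $9\leq n\leq12$, and any $\delta<(n-6)/3$ for larger $n$.

For general $R$, the asymptotic formula was proved with a small power saving by Birch \cite{B} for $n\geq2R^2+3R$ and by Rydin Myerson \cite{RM} for $n\geq9R$, before \cite{KY}. These two authors count points in boxes, whose faces produce lower order terms; see Schindler \cite{S} for hypersurfaces. The term in Theorem~\ref{thm:lower} is arithmetic and survives smoothing.

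\subsection{Method and relation to previous work}
As in \cite{KY}, we bound the exponential sum by the height $\alpha_n$ of a symplectic lattice. Kim and Yeon control the moments of $\alpha_n$ of order less than $2R/n$. On the minor arcs we reach the order $(2R+2)/n$. Like theirs, our argument is an induction on scales based on Eskin--Margulis--Mozes \cite{EMM}, here with a height defined by a maximum, as in \cite{BQ}. We pass between scales by multiplying the frequency by a prime $p$. The sublevel estimates of \cite{KY} are then replaced by a count over $\F_p$, in the spirit of the repulsion argument of \cite{RM}. The gain in the order comes from averaging over $p$. The only result of \cite{KY} that we use is the dimension bound \eqref{eq:corank}.

For Theorem~\ref{thm:upper} we count the largest peaks on the minor arcs, using the complex form of Hopf's lemma on bilinear maps without zero divisors. For Theorem~\ref{thm:lower} we construct trace forms whose peaks can be listed and do not cancel.

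\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the geometry of numbers and states the main estimates. Section~\ref{sec:circle} deduces Theorems~\ref{thm:upper} and~\ref{thm:all} from them. The estimates are proved in Sections~\ref{sec:moment} and~\ref{sec:peaks}, and Theorem~\ref{thm:lower} is proved in Section~\ref{sec:example}.

\section{Preliminaries and outline of the proof}\label{sec:prelim}

Implied constants may depend on the forms, on $\omega$, and on small parameters $\eps$ and $\eta$. We write $|\cdot|$ for the Euclidean norm, $\e(t)=e^{2\pi it}$, and
\[
M:=T^{2/(R+1)}.
\]

\subsection{The linear system of forms}
Write $Q_i(x)=\frac12x^\intercal A_ix$, with $A_i$ symmetric and integral. Put $A_\xi=\sum\xi_iA_i$ and $Q_\xi=\sum\xi_iQ_i$. Then
\[
N_\omega(T)=\int_{[0,1]^R}S(\xi)\,d\xi,\qquad S(\xi):=\sum_{x\in\Z^n}\omega(x/T)\e(Q_\xi(x)).
\]
By \cite[Lemma 5.1]{KY}, hypothesis \eqref{eq:smooth} implies that
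\begin{equation}\label{eq:corank}
\dim\{\xi\in\C^R:\corank A_\xi\geq s\}\leq\max\{R-s,0\}\qquad(s\geq1).
\end{equation}
In particular $\det A_\xi$ is not identically zero, and $\corank A_\xi\leq R-1$ for $\xi\neq0$. We need three further consequences.
\begin{itemize}
\item[(A)] For $\xi\in\R^R$, at least $n-R+1$ eigenvalues of $A_\xi$ have modulus $\gg|\xi|$.
\item[(B)] If $b\in\Q^R$ has exact denominator $q$, then $\{x\in\Z^n:A_bx\in\Z^n\}$ has index $\gg q^{n-R+1}$ in $\Z^n$.
\item[(C)] For $p$ prime and $s\geq1$, there are $O(p^{\max\{R-s,0\}})$ points $a\in\F_p^R$ with $\corank A_a\geq s$.
\end{itemize}
Here (A) follows by compactness, and (C) by reducing the varieties in \eqref{eq:corank} modulo $p$. For (B), the Nullstellensatz gives $c,m\geq1$ such that every $c\xi_i^m$ lies in the ideal of $\Z[\xi]$ generated by the minors of $A_\xi$ of order $n-R+1$. So for each $p\mid q$, one such minor of $A_{qb}$ has $p$-adic valuation at most that of $c$. Now use the Smith normal form.

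\subsection{Geometry of numbers and height functions}
For $T\geq1$ and $v=(y,x)\in\R^n\times\R^n$, put
\[
g_{T,\xi}v:=\bigl(T(y+A_\xi x),T^{-1}x\bigr),\qquad\|v\|:=T|g_{T,\xi}v|.
\]
For a subspace $W\subset\Q^{2n}$ of dimension $j$, let $d(W)=d_{T,\xi}(W)$ be the covolume of $g_{T,\xi}(W\cap\Z^{2n})$, with $d(0)=1$. Then $H(W):=T^jd(W)$ is the covolume of $W\cap\Z^{2n}$ for $\|\cdot\|$. Let $\alpha_j$ be the maximum of $d(W)^{-1}$ over subspaces of dimension $j$.

Let $1\leq P_1\leq\cdots\leq P_{2n}$ be the successive minima of $\Z^{2n}$ for $\|\cdot\|$, attained at independent vectors $v_i=(y_i,x_i)$, and put
\[
D=D(\xi):=P_1\cdots P_n.
\]
Since $g_{T,\xi}$ is symplectic, $d(W)$ is unchanged on replacing $W$ by its symplectic complement. Together with Minkowski's second theorem, this gives
\begin{equation}\label{eq:alpha}
\alpha_j\ll\alpha_n\asymp T^n/D\qquad(0\leq j\leq2n).
\end{equation}

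\begin{lem}\label{lem:weyl}
One has $S(\xi)\ll T^nD^{-1/2}$.
\end{lem}
\begin{proof}
This is \cite[Lemma 2.1]{KY} for a general weight. Weyl differencing and Poisson summation give
\[
|S(\xi)|^2\ll T^n\sum_{v\in\Z^{2n}}(1+|g_{T,\xi}v|)^{-2n-1}\ll T^n\max_j\alpha_j.\qedhere
\]
\end{proof}

For $b\in\Q^R$ of exact denominator $q$, define
\[
h(b):=q\max\{1,T^2|\xi-b|\},\qquad\cV_b:=\{(y,x)\in\Q^{2n}:y+A_bx=0\},
\]
and put $h_T(\xi):=\min_bh(b)$. Dirichlet's theorem gives $h_T(\xi)\ll M^R$. The sets $\{\xi:h(b)\leq Y\}$, for $b\in\Q^R/\Z^R$, have total measure $O(Y^{R+1}T^{-2R})$. Hence
\begin{equation}\label{eq:tail}
\sum_{b\in\Q^R/\Z^R}\int_{h(b)>Y}h(b)^{-\kappa}\,d\xi\ll_\kappa T^{-2R}Y^{R+1-\kappa}\qquad(\kappa>R+1,\ Y>0).
\end{equation}

\begin{lem}\label{lem:height}
Let $W\subset\Q^{2n}$ have dimension $j$, and let $b\in\Q^R$.
\begin{enumerate}
\item If $v\in\Z^{2n}\setminus\cV_b$, then $\|v\|\gg T^2/h(b)$.
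\item If $\dim(W\cap\cV_b)=j-r$, then $H(W)\gg h(b)^{j-2r-R+1}T^{2r}$.
\item If the image of $W$ under $(y,x)\mapsto x$ has dimension $j-r$, then $H(W)\geq T^{2r}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $h=h(b)$. The map $\pi(y,x)=q(y+A_bx)$ has kernel $\cV_b$, sends $\Z^{2n}$ into $\Z^n$, and satisfies $|\pi(v)|\ll hT^{-2}\|v\|$. This proves (1).

By (A) and (B),
\[
H(\cV_b)\gg q^{n-R+1}\det(1+T^4A_{\xi-b}^2)^{1/2}\gg h^{n-R+1}.
\]
The $n$ integer vectors $(-qA_be_i,qe_i)$ span $\cV_b$ and have norm $O(h)$. Adjoining $n-j+r$ of them to $W_0=W\cap\cV_b$ so as to span $\cV_b$, we get $H(W_0)\gg h^{j-r-R+1}$. The quotient lattice $(W\cap\Z^{2n})/(W_0\cap\Z^{2n})$ has rank $r$ and is mapped injectively into $\Z^n$ by $\pi$. Its covolume is therefore $\gg(T^2/h)^r$, and (2) follows.

In (3), the kernel of the projection on $W\cap\Z^{2n}$ has covolume at least $T^{2r}$, and the quotient has covolume at least $1$.
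\end{proof}

\subsection{Outline of the proof}
The major and minor arcs are
\[
\fM_T:=\{\xi\in[0,1]^R:h_T(\xi)\leq T\},\qquad\fm_T:=[0,1]^R\setminus\fM_T.
\]
The major arcs give the main term with a square-root error. On the minor arcs we shall see that $D\gg M^n$. We combine this with the following moment estimate, in which $\nu=2R+2$ is allowed for every system.

\begin{prop}\label{prop:moment}
Let $\nu=2R+2$, or let the forms be diagonal and $\nu=2R+4$. Then
\[
\int_{\fm_T}D(\xi)^{-\nu/n}\,d\xi\ll T^{-\nu+\eps}.
\]
\end{prop}

For large $n$ the minor arcs are dominated by the points where $D$ is close to $M^n$. These fill only about $M^2$ cubes of side $T^{-2}$.

\begin{prop}\label{prop:peaks}
Let $C=2R(R+1)^2-2R$. For $L\geq2$, one has
\[
\Leb\{\xi\in\fm_T:P_{4R}\leq LM\}\ll L^C(\log L)^{R+1}M^2T^{-2R}.
\]
\end{prop}

\section{The circle method}\label{sec:circle}

We begin with a pointwise bound.

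\begin{lem}\label{lem:pointwise}
On $\fM_T$ one has $D\gg h_T(\xi)^{n-R+1}$. On $\fm_T$ one has $P_1\cdots P_m\gg M^m$ for $R+1\leq m\leq n$.
\end{lem}
\begin{proof}
Write $h=h_T(\xi)$. We first show that $P_1\cdots P_R\gg h$. If $x_1,\ldots,x_R$ are dependent, this follows from Lemma~\ref{lem:height}(3). Suppose they are independent. For $j\leq R$, the space of $\zeta$ with $A_\zeta x_1=\cdots=A_\zeta x_j=0$ has dimension at most $R-j$, by \eqref{eq:corank}. So the rows of the matrices $(A_1x_i,\ldots,A_Rx_i)$, $i\leq j$, span a space of dimension at least $j$. We may therefore choose successively independent $c_1,\ldots,c_R\in\Z^R$ and integers $t_j$ with
\[
|c_j|\ll P_j,\qquad|c_j\cdot\xi+t_j|\leq P_jT^{-2}.
\]
By Cramer's rule, the solution $b$ of the equations $c_j\cdot b+t_j=0$ has $h(b)\ll P_1\cdots P_R$, as required.

Now take $b$ with $h(b)=h$, and let $k$ be maximal with $v_1,\ldots,v_k\in\cV_b$. Put $l=\min\{m,\max\{k,R\}\}$. Then $P_1\cdots P_l\gg h^{l-R+1}$, by the previous paragraph if $l=R$ and by Lemma~\ref{lem:height}(2) otherwise. Also $P_i\gg T^2/h$ for $l<i\leq m$, by Lemma~\ref{lem:height}(1). Hence
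\[
P_1\cdots P_m\gg h\min\{h,T^2/h\}^{m-R}.
\]
This gives the first claim. For $h>T$ the right side is $T^2(T^2/h)^{m-R-1}$, which is $\gg M^m$ because $h\ll M^R$.
\end{proof}

\subsection{Major arcs analysis}
Let $G(b)$ be the mean value of $\e(Q_b(x))$ over $x\in\Z^n$, and let $I(\xi)=\int\omega(x)\e(Q_\xi(x))\,dx$. Put
\begin{equation}\label{eq:SJ}
\mathfrak S:=\sum_{b\in\Q^R/\Z^R}G(b),\qquad\mathfrak J_\omega:=\int_{\R^R}I(\xi)\,d\xi.
\end{equation}
By differencing, $|G(b)|^2$ is at most the reciprocal of the index in (B). By (A) and stationary phase, $I(\xi)\ll(1+|\xi|)^{-(n-R+1)/2}$. Thus
\[
S_b(\xi):=T^nG(b)I(T^2(\xi-b))\ll T^nh(b)^{-(n-R+1)/2}.
\]
So \eqref{eq:SJ} converges absolutely, and $\sum_{b\in\Q^R/\Z^R}\int_{\R^R}S_b=\mathfrak S\mathfrak J_\omega T^{n-2R}$. By \eqref{eq:tail} and Lemmas~\ref{lem:weyl} and~\ref{lem:pointwise},
\begin{equation}\label{eq:majortail}
\sum_{b\in\Q^R/\Z^R}\int_{h(b)>Y}|S_b|\,d\xi+\int_{\fM_T\cap\{h_T>Y\}}|S|\,d\xi\ll T^{n-2R}Y^{-(n-3R-1)/2}.
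\end{equation}

\begin{lem}\label{lem:major}
One has $\int_{\fM_T}S(\xi)\,d\xi=\mathfrak S\mathfrak J_\omega T^{n-2R}+O(T^{n/2})$.
\end{lem}
\begin{proof}
Let $Y=T^{1-\eta}$. For small $\eta>0$, the bound \eqref{eq:majortail} is $O(T^{n/2})$, since $R\geq2$. For large $T$ the sets $\{h(b)\leq Y\}$ are disjoint. On each of them, Poisson summation modulo $q$ gives
\[
S(\xi)=T^n\sum_{u\in\Z^n}G(b,u)\int\omega(x)\e\bigl(T^2Q_{\xi-b}(x)-Tu\cdot x/q\bigr)\,dx,
\]
where $|G(b,u)|\leq1$ and $G(b,0)=G(b)$. For $u\neq0$ the linear coefficient has size $T|u|/q\geq T^\eta|u|$, while the quadratic coefficients are $O(T^{1-\eta}/q)$. Repeated integration by parts gives $S(\xi)=S_b(\xi)+O(1)$.
\end{proof}

\subsection{Minor arcs analysis and proofs of the upper bounds}
By Lemmas~\ref{lem:weyl} and~\ref{lem:major},
\[
E_\omega(T)\ll T^{n/2}+T^n\int_{\fm_T}D^{-1/2}\,d\xi.
\]

\begin{proof}[Proof of Theorem~\ref{thm:all}]
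On $\fm_T$ we have $M^n\ll D\ll T^n$. Proposition~\ref{prop:moment} therefore gives
\[
T^n\int_{\fm_T}D^{-1/2}\,d\xi\ll T^{n-\nu+\eps}\bigl(T^{\nu-n/2}+M^{\nu-n/2}\bigr).
\]
The two values of $\nu$ give the two assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
On $\fm_T$, Lemma~\ref{lem:pointwise} gives $P_{4R}\gg M$ and
\[
D\gg M^n(P_{4R}/M)^{n-4R+1}.
\]
By Proposition~\ref{prop:peaks},
\[
T^n\int_{\fm_T}D^{-1/2}\,d\xi\ll T^{n-2R}M^{2-n/2}\sum_{L=2,4,8,\ldots}L^{C-(n-4R+1)/2}(\log L)^{R+1}.
\]
The series converges for $n\geq4R(R+1)^2$, and $M^{2-n/2}=T^{-(n-4)/(R+1)}$. The term $T^{n/2}$ is smaller, because $n>4R+8$.
\end{proof}

\section{Proof of the main moment estimate}\label{sec:moment}

We first treat general systems. Put $\lambda=(2R+2)/n<1$. Fix a small $\eta>0$, let $T_0$ be large, and put $K=T_0^\eta$. Let $\mathcal P$ be the set of primes in $(K^2/2,K^2]$.

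Call a subspace $W\subset\Q^{2n}$ of dimension $j\leq n$ \emph{special} if, for some $b\in\Q^R$, the integer $s=2\dim(W\cap\cV_b)-j$ satisfies $s\lambda>2R$.

\subsection{A mean-value estimate over finite fields}

\begin{lem}\label{lem:finite}
Let $W$ be a non-special subspace of dimension $j\leq n$, and suppose that $W\cap\Z^{2n}$ has a basis with entries of size $T_0^{O(1)}$. Let $\rho_p(a)$ be the rank modulo $p$ of the map $(y,x)\mapsto y-A_ax$ on $W\cap\Z^{2n}$. Then
\[
\frac1{\#\mathcal P}\sum_{p\in\mathcal P}p^{-R}\sum_{a\in\F_p^R}p^{\lambda(j-2\rho_p(a))/2}\ll(\log T_0)^2.
\]
\end{lem}
\begin{proof}
The terms with $2\rho_p(a)\geq j$ contribute at most $1$. Fix $r\geq0$ with $s=j-2r\geq1$. The lattice $W\cap\Z^{2n}$ is primitive, so its reduction modulo $p$ has dimension $j$. If $a$ and $a'$ both have rank at most $r$, then $y=A_ax=A_{a'}x$ on a subspace of dimension at least $s$. This subspace projects injectively to the $x$-coordinate, so $\corank A_{a-a'}\geq s$. By (C), the points of rank $r$ contribute
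\[
O\bigl(p^{\lambda s/2-\min\{s,R\}}\bigr)
\]
to the inner average. This is $O(1)$ if $s\lambda\leq2R$, and it is always $O(p)$.

Suppose that $s\lambda>2R$, so that $s>R$. The same argument over $\C$ shows that at most one $a\in\C^R$ gives rank at most $r$. Such a point would be fixed by $\operatorname{Aut}(\C)$, hence rational, and $W$ would be special. Thus the minors of order $r+1$, as polynomials in $a$, have no common complex zero. They have bounded degree and integer coefficients of size $T_0^{O(1)}$. By the Nullstellensatz with degree bounds and Cramer's rule, the ideal that they generate in $\Z[a]$ contains a nonzero integer of size $T_0^{O(1)}$.

So rank $r$ occurs for only $O(\log T_0)$ primes. These contribute $O(K^2\log T_0/\#\mathcal P)$, which is $O((\log T_0)^2)$.
\end{proof}

\subsection{Passing between scales}
For $1\leq T\leq T_0$, define
\[
\phi(W):=K^{-(n+1)j(2n-j)}d_{T,\xi}(W)^{-1}\quad(j=\dim W),\qquad\beta_T(\xi):=\max_W\phi(W),
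\]
where $W$ runs over all subspaces of $\Q^{2n}$. The function $\beta_T$ is $\Z^R$-periodic, and $1\leq\beta_T\ll\alpha_n\leq K^{(n+1)n^2}\beta_T$. By symplectic duality the maximum is attained in some dimension $j\leq n$.

Suppose that $W$ attains the maximum and that $W'\neq W$ has the same dimension. The inequality $d(W\cap W')d(W+W')\leq d(W)d(W')$ of \cite[Section 5]{EMM} gives
\[
\phi(W)\phi(W')\leq K^{-2n-2}\phi(W\cap W')\phi(W+W')\leq K^{-2n-2}\phi(W)^2.
\]
Hence
\begin{equation}\label{eq:isolated}
d(W')\geq K^{2n+2}d(W).
\end{equation}

\begin{lem}\label{lem:recursion}
Put $\mu(T)=\int_{\fm_T}\beta_T^\lambda\,d\xi$. For $K\leq T\leq T_0$, one has
\[
\mu(T)\ll(\log T_0)^2\bigl(\mu(T/K)+K^2\bigr).
\]
\end{lem}
\begin{proof}
Since $\lambda<1$, it follows from \eqref{eq:tail} that, for $s\leq n$ with $s\lambda>2R$,
\begin{equation}\label{eq:direct}
\sum_{b\in\Q^R/\Z^R}\int_{h(b)>Y}\bigl(T^sh(b)^{R-1-s}\bigr)^\lambda\,d\xi\ll(T/Y)^{s\lambda-2R}.
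\end{equation}
If the maximum is attained at a special subspace, then $\beta_T\ll T^sh(b)^{R-1-s}$ by Lemma~\ref{lem:height}(2), and $h(b)>T$ on $\fm_T$. Such $\xi$ contribute $O(1)$ by \eqref{eq:direct}. So do those with $\beta_T=1$.

Fix $1\leq j\leq n$, and let $\mathcal B$ be the set of $\xi\in\fm_T$ for which the maximum is attained at a non-special subspace $W_\xi$ of dimension $j$. Put $T'=T/K$. For $p\in\mathcal P$ write $\xi=(\zeta+a)/p$, with $\zeta\in[0,1)^R$ and $a\in\{0,\ldots,p-1\}^R$. Then
\begin{equation}\label{eq:unfold}
\int_{\mathcal B}\beta_T^\lambda\,d\xi=\int_{[0,1)^R}\frac1{\#\mathcal P}\sum_{p\in\mathcal P}p^{-R}\sum_a(1_{\mathcal B}\beta_T^\lambda)\Big(\frac{\zeta+a}p\Big)\,d\zeta.
\end{equation}
The map $\sigma(y,x)=(py+A_ax,x)$ satisfies
\[
g_{T',\zeta}\,\sigma=\operatorname{diag}(p/K,K)\,g_{T,\xi},\qquad\sigma\cV_b=\cV_{pb-a}.
\]
For any $W$, the lattice $\sigma(W\cap\Z^{2n})$ is the sublattice of $\sigma W\cap\Z^{2n}$ on which $y\equiv A_ax\pmod p$. Its index is $p^\rho$, where $\rho$ is the rank $\rho_p(a)$ formed with $\sigma W$. For $\dim W=j$ we thus have
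\begin{equation}\label{eq:transfer}
d_{T,\xi}(W)\asymp K^{2\rho-j}d_{T',\zeta}(\sigma W),\qquad|2\rho-j|\leq n.
\end{equation}

Let $\xi\in\mathcal B$. By \eqref{eq:isolated} and \eqref{eq:transfer}, $\sigma W_\xi$ is the unique $j$-dimensional subspace minimizing $d_{T',\zeta}$. It therefore depends only on $\zeta$, and not on $p$ or $a$. It is not special. Since $d_{T,\xi}(W_\xi)\leq1$, it has an integral basis of size $T_0^{O(1)}$. Moreover, \eqref{eq:transfer} gives
\[
\beta_T(\xi)\ll p^{(j-2\rho)/2}\beta_{T'}(\zeta).
\]
Finally, an approximation $b$ to $\zeta$ gives the approximation $(b+a)/p$ to $\xi$. Hence $h_T(\xi)\leq K^2h_{T'}(\zeta)$, and so $h_{T'}(\zeta)>T'/K$.

Applying Lemma~\ref{lem:finite} in \eqref{eq:unfold}, we obtain
\[
\int_{\mathcal B}\beta_T^\lambda\,d\xi\ll(\log T_0)^2\int_{h_{T'}(\zeta)>T'/K}\beta_{T'}^\lambda\,d\zeta.
\]
The part of the last integral on $\fm_{T'}$ is $\mu(T')$. The part on $\fM_{T'}$ is $O(K^2)$, by \eqref{eq:alpha}, Lemma~\ref{lem:pointwise}, and \eqref{eq:direct} at the scale $T'$ with $s=n$.
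\end{proof}

\subsection{Proof of Proposition~\ref{prop:moment} for general systems}
For $1\leq T<K$ we have $\mu(T)\ll K^n$. At most $1/\eta$ applications of Lemma~\ref{lem:recursion} give $\mu(T_0)\ll(\log T_0)^{2/\eta}K^n$. Taking $\eta$ small, we get $\int_{\fm_{T_0}}\alpha_n^\lambda\,d\xi\ll T_0^\eps$. By \eqref{eq:alpha}, this is the assertion for $\nu=2R+2$.\qed

\subsection{Proof of Proposition~\ref{prop:moment} for diagonal systems}
Now $A_\xi=\operatorname{diag}(\ell_1(\xi),\ldots,\ell_n(\xi))$, and any $R$ of the integral linear forms $\ell_j$ are independent. The lattice $\Z^{2n}$ is an orthogonal sum of $n$ planar lattices of covolume $T^2$. Let $w_j=(t_j,q_j)$ be a shortest vector of the $j$th one. For large $T$ we may take $q_j\geq1$, and $D\asymp\prod\|w_j\|$.

Fix dyadic sizes $\|w_j\|\asymp H_j$ and $q_j\asymp H_j/\kappa_j$, with $\kappa_j\geq1$. Relabel so that $H_1\leq\cdots\leq H_n$, and put $X^n=\prod H_j$. It suffices to show that the corresponding subset of $\fm_T$ has measure $O(T^\eps(X/T)^{2R+4})$. On this subset $|\ell_j(\xi)+t_j/q_j|\ll\kappa_jT^{-2}$.

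For a set $J$ of more than $R$ indices, put $H_J=\prod_JH_j$, $\kappa=\max_J\kappa_j$, and
\[
\cK=\Big\{m\in\Z^J:\sum m_j\ell_j=0\Big\},\qquad\cK_q=\{m\in\cK:q_j\mid m_j\text{ for all }j\in J\}.
\]
The functional $\chi(m)=\sum m_jt_j/q_j$ on $\cK\otimes\R$ is integral on $\cK_q$ and has norm $O(\kappa T^{-2})$. It vanishes if and only if the $w_j$, $j\in J$, all lie in some $\cV_b$.

Fix $(q_j)_{j\in J}$ and $\chi$. Up to translating $\xi$ by $\Z^R$, the number of choices of $(t_j)_{j\in J}$ is at most the index of $\langle q_j\ell_j\rangle$ in $\Z^R$. This index is $\asymp\prod_Jq_j/\det\cK_q$, by the exact sequence
\[
0\to\cK/\cK_q\to\prod_J\Z/q_j\Z\to\langle\ell_j\rangle/\langle q_j\ell_j\rangle\to0.
\]
Each choice confines $\xi$ to measure $O(T^{-2R}\kappa^{-1}\prod_J\kappa_j)$. So the pair $(q,\chi)$ accounts for measure
\begin{equation}\label{eq:diag}
O\bigl(T^{-2R}H_J/(\kappa\det\cK_q)\bigr).
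\end{equation}

\textbf{Case 1.} $w_1,\ldots,w_{R+2}$ lie in some $\cV_b$.

Lemma~\ref{lem:height}(2), applied to the span of $w_1,\ldots,w_{R+3}$, gives $X^{R+3}\gg T^4$. Take $J=\{1,\ldots,R+1\}$. Then $\chi=0$ and $\cK_q=\Z m$, with all $m_j\neq0$ and $|m|\leq T^{O(1)}$. By the divisor bound, each $m$ arises from $O(T^\eps)$ tuples $q$. Summing \eqref{eq:diag} over $m$ in the rank one lattice $\cK$ gives $O(T^{\eps-2R}X^{R+1})$, which suffices.

\textbf{Case 2.} $w_1,\ldots,w_{R+2}$ lie in no $\cV_b$.

Take $J=\{1,\ldots,R+2\}$ and put $V=H_J/T^2$. Since $\cK_q$ has rank two, $\chi=\det(m,\cdot)/\det\cK_q$ for a nonzero $m\in\cK_q$, and
\[
|m|\ll\kappa T^{-2}\det\cK_q\ll V.
\]
Thus \eqref{eq:diag} is $O(T^{-2R}V/|m|)$. By the divisor bound, the $m$ with no zero coordinate contribute $O(T^{\eps-2R}V^2)$.

If $m_i=0$, then the other coordinates are nonzero, and $m$ lies on a fixed line. As $\chi(m)=0$, the $w_j$ with $j\in J\setminus\{i\}$ lie in some $\cV_b$. Lemma~\ref{lem:height}(2) gives $H_J/H_i\gg T^2$, so there are $O(V)$ choices of $q_i$. These $m$ also contribute $O(T^{\eps-2R}V^2)$. Since $V\leq X^{R+2}/T^2$, the proof is complete.\qed

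\section{Proof of Proposition~\ref{prop:peaks}}\label{sec:peaks}

If $L>M^{1/(2R+2)}$, then $L^CM^2\geq T^{2R}$ and there is nothing to prove. So assume that $L\leq M^{1/(2R+2)}$ and that $T$ is large. Put $P=LM$. Then
\begin{equation}\label{eq:Psmall}
P^{4R}\leq T^{4R(2R+3)/(R+1)^2}=o\bigl(T^{\min\{8,3R+1\}}\bigr).
\end{equation}
Let $\xi\in\fm_T$ satisfy $P_{4R}\leq P$, and let $W$ be the span of $v_1,\ldots,v_{4R}$. Thus $H(W)\leq P^{4R}$.

\subsection{A rank bound}
For $(a,q)\in\C^R\times\C$, let $\Psi(a,q):W_\C\to\C^n$ be the map $(y,x)\mapsto qy+A_ax$.

\begin{lem}\label{lem:rank}
If $(a,q)\neq0$, then $\Psi(a,q)$ has rank at least $R$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:height}(3) and \eqref{eq:Psmall}, the projection of $W$ to the $x$-coordinate has dimension at least $4R-3$. Hence $\Psi(a,0)$ has rank at least $3R-2$ for $a\neq0$.

It follows that at most one $b\in\C^R$ has $r:=\operatorname{rank}\Psi(b,1)\leq R-1$. Such a $b$ is rational. Since $h(b)>T$, Lemma~\ref{lem:height}(2) gives
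\[
H(W)\gg h(b)^{3R+1-2r}T^{2r}\geq T^{3R+1},
\]
which contradicts \eqref{eq:Psmall}.
\end{proof}

In particular the maps $\Psi(a,q)$ form a space $\mathcal G$ of dimension $R+1$.

\subsection{A dimension bound}
Give $\Z^R\times\Z$ the norm $|(c,T^2(c\cdot\xi+t))|$, for which it has covolume $T^2$. Choose a Minkowski-reduced basis $(c_j,t_j)$, $0\leq j\leq R$, with norms $\nu_j$. Then $\prod\nu_j\asymp T^2$, and a vector of norm $O(P)$ has $j$th coordinate $O(P/\nu_j)$.

For $v=(y,x)$, each row of the matrix $(A_1x,\ldots,A_Rx,y)$ has norm $O(\|v\|)$. Expanding the rows in our basis defines linear maps $C_j:\Z^{2n}\to\Z^n$ such that
\[
qy+A_ax=\sum_j(a\cdot c_j+qt_j)C_j(v),\qquad|C_j(v_k)|\ll P/\nu_j\quad(k\leq4R).
\]
The restrictions $C_j|_W$ form a basis of $\mathcal G$. They are nonzero and integral, so $\nu_j\ll P$. Also $\prod(P/\nu_j)\asymp L^{R+1}$. There are therefore $O((\log L)^{R+1})$ possibilities for the dyadic sizes of the $\nu_j$, and we fix one of them.

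Fix independent $a_1,\ldots,a_R\in\Z^R$, depending only on the forms, such that each $B_i:=A_{a_i}$ is invertible. Let $\cL$ be the space of complex $R\times(R+1)$ matrices $\gamma$ for which
\[
\Phi_\gamma:=B_i^{-1}\sum_j\gamma_{ij}C_j|_W
\]
is independent of $i$. It contains the nonzero integer matrix $(a_i\cdot c_j)$, whose entries are $O(P)$.

\begin{lem}\label{lem:hopf}
One has $\dim\cL\leq2$.
\end{lem}
\begin{proof}
Consider the bilinear map $\C^R\times\cL\to\mathcal G$ given by $(a,\gamma)\mapsto A_a\Phi_\gamma$. Suppose that $A_a\Phi_\gamma=0$ with $a\neq0$. Then $\Phi_\gamma$ has rank at most $R-1$, and so does $B_1\Phi_\gamma\in\mathcal G$. By Lemma~\ref{lem:rank}, $\Phi_\gamma=0$, and hence $\gamma=0$.

Thus $R+1$ bilinear forms have no common zero on $\mathbb P^{R-1}\times\mathbb P(\cL)$. They are hyperplane sections in the Segre embedding, so this product has dimension at most $R$.
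\end{proof}

\subsection{Counting}
The space $\cL$ is defined by equations
\[
\sum_ju_j\gamma_{ij}=\sum_ju_j'\gamma_{1j}.
\]
After clearing a fixed denominator, $u_j$ and $u'_j$ are corresponding entries of $B_i^{-1}C_j(v_k)$ and $B_1^{-1}C_j(v_k)$, and so are integers of size $O(P/\nu_j)$. There are $O(L^{2R+2})$ possible equations of this shape. Since $\cL\neq0$, at most $R^2+R-1$ of them suffice to define it. By Lemma~\ref{lem:hopf}, each resulting $\cL$ contains $O(P^2)$ integer matrices of size $O(P)$. The number of possibilities for $(c_0,\ldots,c_R)$ is therefore
\[
O\bigl(L^{(2R+2)(R^2+R-1)}P^2\bigr)=O(L^CM^2).
\]

Fix the $c_j$. The condition $\det(c_j,t_j)=\pm1$ determines $(t_j)$ up to sign and up to adding $(m\cdot c_j)$ with $m\in\Z^R$. The latter operation amounts to translating $\xi$ by $\Z^R$. So we may also fix the $t_j$, and let $\xi$ range over $\R^R$ subject to
\[
|c_j\cdot\xi+t_j|\ll\nu_jT^{-2}\qquad(0\leq j\leq R).
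\]
Expand $\det(c_j,c_j\cdot\xi+t_j)=\pm1$ along the last coordinate. We find an index $l$ with $|\det(c_j)_{j\neq l}|\gg T^2/\nu_l$. The inequalities with $j\neq l$ then confine $\xi$ to a set of measure $O(T^{-2R-2}\prod_j\nu_j)=O(T^{-2R})$. This proves the proposition.\qed

\section{Sharpness examples}\label{sec:example}

In this section we prove Theorem~\ref{thm:lower}. Let $n\geq8R+12$ be even.

\subsection{The system and the weight}
Choose a monic $F\in\Z[t]$ of degree $n$ with
\[
F\equiv(t^{n/2}+t+1)^2+(t^2+t)^3\pmod8,\qquad F\equiv t^n+3\pmod9,
\]
and with constant term so large that $F>0$ on $\R$. It is irreducible by Eisenstein's criterion. Modulo $2$ it has no roots in $\F_2$ and has derivative $(t^2+t)^2$, so it is squarefree. Its homogenization satisfies $F(u,v)\equiv1\pmod8$ for all coprime integers $u,v$.

Let $\theta$ be a root of $F$, and put $\cO=\Z[\theta]\cong\Z^n$ and $\K=\Q(\theta)$. Let $\tau(x)=\operatorname{Tr}(x/F'(\theta))$, which is the coefficient of $\theta^{n-1}$ in $x$. The pairing $\tau(xy)$ is unimodular on $\cO$. We take
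\[
Q_i(x):=\tau(\theta^{i-1}x^2)\qquad(1\leq i\leq R).
\]
Over $\C$ this system is diagonal, and any $R$ columns of its coefficient matrix are independent, by Vandermonde's determinant. A nonzero solution has more than $R$ nonzero coordinates, so \eqref{eq:smooth} holds.

Write $z=(z_j)\in\K_\R=\C^{n/2}$ and $|z|_\infty=\max|z_j|$. We identify $\xi\in\R^R$ with $\sum\xi_i\theta^{i-1}\in\K_\R$, so that $Q_\xi(x)=\tau(\xi x^2)$. This formula extends the definition of $G$ to $\K$, and that of $I$ to $\K_\R$.

Let $\varphi\in C_c^\infty(\C)$ be even, nonnegative and nonzero. Put $\psi=\varphi*\varphi$ and $\omega(x)=\prod_j\psi(x_j^2)$. After substituting $u=x_j^2$, each factor of $I(z)$ is a positive multiple of the Fourier transform of $\psi(u)/|u|$ on $\R^2$. This transform is $\widehat\psi*|\cdot|^{-1}$, and $\widehat\psi\geq0$. Hence $I$ is even and positive, and
\begin{equation}\label{eq:Ipos}
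I(z)\asymp\prod_{j\leq n/2}(1+|z_j|)^{-1}.
\end{equation}

\subsection{The dissection}
Let $X=T^{4/(R+3)-\eta}$ with $\eta$ small, so that $M=o(X)$ and $X\leq T^{4/5}$. For $B\in\K$, let $\fN(B)$ be the set of $\xi\in\R^R$ for which there is a nonzero $z\in\cO$ with
\[
zB\in\cO,\qquad|z|_\infty\leq X,\qquad T^2|z(\xi-B)|_\infty\leq X.
\]
These sets are disjoint for large $T$. Indeed, at a common point the algebraic integer $zz'(B-B')$ has all its conjugates of modulus at most $2X^2/T^2<1$.

Under the pairing $\tau$, the matrix $A_\xi$ is multiplication by $2\xi$. So if $\xi$ lies in no $\fN(B)$, then $P_1\gg X$ and $h_T(\xi)\gg X$. By Proposition~\ref{prop:moment} and \eqref{eq:majortail}, such $\xi$ contribute
\begin{equation}\label{eq:rest}
O\bigl(T^{n-2R-2+\eps}X^{2R+2-n/2}+T^{n-2R}X^{-(n-3R-1)/2}\bigr)
\end{equation}
to $N_\omega(T)$. For $\eps=\eta=0$, both terms equal $T^{n-2R-2(n-3R-1)/(R+3)}$. Since $n>6R+10$, the bound \eqref{eq:rest} is $o(T^{n-2R}M^{2-n/2})$ for small $\eps$ and $\eta$.

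On $\fN(B)$ we apply Poisson summation modulo $z\cO$. The dual frequencies are $u/z$ with $u\in\cO$. For $u\neq0$, choose $j$ with $|u_j|=|u|_\infty\geq1$. In the variable $x_j$, the linear coefficient of the phase has size $\asymp T|u|_\infty/|z_j|$, and the quadratic one is $O(X/|z_j|)$. As in Lemma~\ref{lem:major},
\[
S(\xi)=T^nG(B)I(T^2(\xi-B))+O(1).
\]
For $b\in\Q^R$, the set $\fN(b)$ contains $\{h(b)\leq cX\}$ for a constant $c>0$. By \eqref{eq:majortail}, these sets give the main term with error \eqref{eq:rest}. Therefore
\begin{equation}\label{eq:secondary}
T^{2R-n}E_\omega(T)=\sum_{B\in(\K\setminus\Q^R)/\Z^R}G(B)J^*(B)+o(M^{2-n/2}),
\end{equation}
where $J^*(B)=T^{2R}\int_{\fN(B)}I(T^2(\xi-B))\,d\xi$.

Suppose that $\xi\in\fN(B)$, and consider the elements $z,\theta z,\ldots,\theta^Rz,zB,\theta zB$ of $\cO$. Subtracting $z\xi$ and $\theta z\xi$ from the last two, we see that their exterior product has norm $O(X^{R+3}T^{-4})=o(1)$. So they are linearly dependent. Every $B$ that contributes to \eqref{eq:secondary} thus has the form
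\[
B=\frac{f(\theta)}{d\,g},\qquad g=v\theta-u.
\]
Here $u,v$ are coprime, $d\geq1$, and $f\in\Z[t]$ has degree at most $R$ and content prime to $d$. Viewing $f$ as a binary form of degree $R$, we have $k:=f(u,v)\neq0$, since $B\notin\Q^R$.

Fix one of the two pairs $\pm(u,v)$. The representation is then unique, because $R+1<n$. By Gauss's lemma, two integer polynomials $f$ with the same $k$ differ by an integral polynomial multiple of $vt-u$. So each $(u,v,d,k)$ corresponds to at most $d^R$ classes $B$ modulo $\Z^R$, and to exactly one if $d=1$.

\subsection{The Gauss sums}
Put $N=F(u,v)$ and $d'=d/\gcd(d,2)$.

\begin{lem}\label{lem:gauss}
One has $|G(B)|\leq|k|^{1/2}(d')^{-(n-R)/2}N^{-1/2}$. If $d=2$, then $G(B)=0$. If $d=1$ and $k=\pm1$, then $G(B)=N^{-1/2}$.
\end{lem}
\begin{proof}
Write $f$ for $f(\theta)$. The element $g$ has norm $N$, which is prime to $2v$. So $\cO/(g)=\Z/N\Z$, and $v^Rf\equiv k\pmod g$. Hence $\#\cO/(g,f)\leq|k|$. For each $p\mid d'$ the space $\cO/(p,f)$ has dimension at most $R$, so $\#\cO/(d',f)\leq(d')^R$. By differencing, $|G(B)|^2$ is at most the reciprocal of
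\[
[\cO+2B\cO:\cO]=\frac{(d')^nN}{\#\cO/(d'g,f)}\geq\frac{(d')^{n-R}N}{|k|}.
\]

If $d=2$, the shift $x\mapsto x+gx'$ multiplies the summand of $G(B)$ by $(-1)^{\tau(fgx'^2)}$. Squaring is bijective on $\cO/2\cO$, and $fg\notin2\cO$. So this sign is $-1$ for some $x'$.

Let $d=1$ and $k=\pm1$. The case $v=0$ is trivial. Otherwise $\tau(1/g)=-v^{n-1}/N$, and the classical evaluation of Gauss sums gives
\[
G(B)=\frac1N\sum_{x\bmod N}\e\Big(\frac{-kv^{n-1-R}x^2}N\Big)=\Big(\frac{-kv^{n-1-R}}N\Big)N^{-1/2}.
\]
The Jacobi symbol is $1$ by quadratic reciprocity, since $N\equiv1\pmod8$ and $N\equiv u^n\pmod v$ with $n$ even.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Put $J(z)=\int_{\R^R}I(\xi-z)\,d\xi$. For real $(u,v)\neq(0,0)$, put
\[
b(u,v):=\frac{(u\theta+v)^R}{(u^2+v^2)^R(v\theta-u)}\in\K_\R.
\]
This is homogeneous of degree $-R-1$. Moreover $B-\frac kdb(u,v)\in\R^R$, because its numerator, as a binary form, vanishes at $(u,v)$. Since $I$ is even and positive,
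\begin{equation}\label{eq:Jstar}
0\leq J^*(B)\leq J\bigl(U^{R+1}b(u,v)\bigr),\qquad U=M(|k|/d)^{1/(R+1)}.
\end{equation}

For $u^2+v^2=1$ and $r>0$, the element $(v\theta-u)(\xi-rb(u,v))$ is a real polynomial in $\theta$ of degree at most $R$ and of size $\asymp|\xi|+r$. By Lagrange interpolation, it has modulus $\gg|\xi|+r$ at $n-R$ or more roots of $F$. Hence \eqref{eq:Ipos} gives
\[
I(\xi-rb(u,v))\ll(1+|\xi|+r)^{-(n-R)/2},\qquad J(rb(u,v))\ll(1+r)^{-(n-3R)/2}.
\]
It follows that $\Theta(u,v):=F(u,v)^{-1/2}J(b(u,v))$ is positive and continuous away from the origin, and is $O((1+|u|+|v|)^{-n/2})$. Summing over coprime pairs up to sign, define
\[
\Sigma(U):=\sum_{\pm(u,v)}N^{-1/2}J\bigl(U^{R+1}b(u,v)\bigr)=U^{-n/2}\sum_{\pm(u,v)}\Theta(u/U,v/U).
\]
Then $\Sigma(U)\ll U^{2-n/2}$ for all $U>0$. Also $\Sigma(U)\sim c_0U^{2-n/2}$ as $U\to\infty$, where $c_0=3\pi^{-2}\int_{\R^2}\Theta>0$.

Consider first the terms of \eqref{eq:secondary} with $d=1$ and $k=\pm1$. Fix $A>1$, and suppose that $M/A\leq|(u,v)|\leq AM$. Taking $z=g$ and using $M=o(X)$, we see that for large $T$ the set $\fN(B)$ contains all the points
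\[
B-kb(u,v)+T^{-2}\xi',\qquad\xi'\in\R^R,\ |\xi'|\leq A.
\]
Let $T\to\infty$ and then $A\to\infty$. By positivity, \eqref{eq:Jstar} and Lemma~\ref{lem:gauss}, these terms sum to $(2c_0+o(1))M^{2-n/2}$.

Put $s=(n-4)/(2R+2)$. By \eqref{eq:Jstar}, Lemma~\ref{lem:gauss} and dominated convergence, the remaining terms have total modulus at most $(2c_0\Delta+o(1))M^{2-n/2}$, where
\[
\Delta=\zeta\big(s-\tfrac12\big)\Big(1+\sum_{d\geq3}d^{R+s}(d')^{-(n-R)/2}\Big)-1.
\]
Since $n\geq8R+12$, we have $s\geq4$ and $\rho:=(n-3R)/2-s\geq R+s+1\geq7$. Separating odd and even $d$, we bound the inner sum by
\[
(1+2^{\rho-1})\sum_{d\geq2}d^{-\rho}<0.6.
\]
As $\zeta(7/2)<1.15$, we get $\Delta<0.84$. So \eqref{eq:secondary} gives $E_\omega(T)\asymp T^{n-2R}M^{2-n/2}$ for all large $T$, as required.\qed

\end{document}
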